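# Plane Graphs of Treewidth Three Can Be Drawn in Area $\frac23n^2+o(n^2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $n$-vertex plane graph of treewidth at most three has a planar straight-line grid drawing of area $(2/3+o(1))n^2$. The best previous bounds for these graphs, as for all plane graphs, were $8n^2/9+O(n)$ from above and $4n^2/9-O(n)$ from below. We also show that every $n$-vertex plane 3-tree can be drawn on the grid with any prescribed outer triangle of lattice width $(1+o(1))n$, which is asymptotically optimal.

## 1 Introduction

De Fraysseix, Pach, and Pollack [9] and Schnyder [16] showed that every $n$-vertex plane graph has a planar straight-line drawing on an integer grid of area $O(n^2)$. Here a *plane graph* comes with an embedding and an outer face, which the drawing must preserve, and *area* means the area of the bounding box. The leading constant is still unknown. Nested triangles require area $4n^2/9-O(n)$ [8, 9], and this has been conjectured to be asymptotically tight (see [10]). The best upper bound, $8n^2/9+O(n)$, was given by Brandenburg in 2008 [4]. Closing this gap is the first open problem in the survey of Di Battista and Frati [7].

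Other results on this problem include the following.

- Width $2n/3+O(1)$ always suffices, and is sometimes necessary [5].
- If edges may bend, then area $4n^2/9+O(n)$ suffices [3].
- The optimal constant is $1/4$ for bipartite plane graphs [1], and for 4-connected plane graphs with at least four outer vertices [14].
- The $4n^2/9-O(n)$ lower bound holds already for *plane 3-trees*, the graphs built from a triangle by repeatedly adding a degree-three vertex inside a bounded face. A minimum-area drawing of a plane 3-tree can be found in polynomial time [15].

Thus plane 3-trees attain the best known lower bound, but to our knowledge no constant smaller than $8/9$ has been proved for them. We remove half of the gap for these graphs and their subgraphs.

**Theorem 1.** *Every $n$-vertex plane graph of treewidth at most three has a planar straight-line grid drawing of area at most $(2/3+o(1))n^2$.*

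This is a partial solution to the problem: it does not reach $4/9$, and it does not cover larger treewidth.

Our main tool solves a related problem, in which the outer triangle is given in advance. A *lattice triangle* is a triangle with corners in $\mathbb Z^2$. The *lattice width* of a triangle is the minimum length of its image under a nonzero linear function with integer coefficients.

**Theorem 2.** *For every $\varepsilon>0$ and all sufficiently large $s$, every plane 3-tree with $s$ inner vertices has a planar straight-line grid drawing whose outer face is any prescribed lattice triangle of lattice width at least $(1+\varepsilon)s$.*

The factor $1+\varepsilon$ cannot be replaced by $1$. The triangle with corners $(0,0)$, $(s,0)$, $(0,s)$ has lattice width $s$. It cannot hold $s$ further triangles nested on its base, because their apexes would need $s$ distinct integer heights strictly between $0$ and $s$.

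The triangle with corners $(k,0)$, $(0,k)$, $(-k,-k)$ has lattice width $2k$ and area $3k^2/2$. So Theorem 2 also gives drawings whose convex hull has area $(3/8+o(1))n^2$, compared with the $4n^2/9+O(n)$ implied by Brandenburg's bound.

Our construction attains the conjectured bound whenever the graph does not have two large pieces side by side:

**Theorem 3.** *Let $G$ be an $n$-vertex plane 3-tree in which no two triangles with disjoint interiors each surround more than $\sigma$ vertices. Then $G$ has a planar straight-line grid drawing of area at most $(4/9+o(1))(n+\sigma)^2$.*

For $\sigma=o(n)$ this is optimal, because nested triangles can be triangulated to form plane 3-trees with $\sigma=0$.

## 2 Drawings in a prescribed triangle

### 2.1 Overview

The *size* $|G|$ of a plane 3-tree $G$ is its number of inner vertices. If $|G|>0$, then one inner vertex, the *center*, is adjacent to all three outer vertices. It divides $G$ into three plane 3-trees, the *parts* of $G$, whose sizes sum to $|G|-1$.

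Let $T$ be a nondegenerate triangle whose corners are matched, in any order, to the outer vertices of $G$. We say that $T$ *supports* $G$ if $G$ has a planar straight-line drawing with its outer vertices at these corners and its inner vertices at lattice points interior to $T$. The corners themselves need not be lattice points. If an interior lattice point divides $T$ into three triangles that support the corresponding parts, then $T$ supports $G$.

We prove Theorem 2 by placing the center and recursing. When two parts are large, we divide the area of $T$ roughly in proportion to their sizes, as in drawings with prescribed face areas [2]. Rounding to the lattice then loses only a constant amount of lattice width. When only one part is large, we cannot afford that loss, and instead move one corner inward along a carefully chosen lattice vector. Each small part eventually receives a triangle with either ample width or very large area, and is then easy to draw. Fulek and Tóth [11] similarly end a recursion on 3-trees once the available area is large relative to the size.

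A *functional* is a nonzero linear map $\varphi:\mathbb R^2\to\mathbb R$ with integer coefficients. Its *width* on $T$ is the length of $\varphi(T)$, and $\lambda(T)$ denotes the minimum of these widths. Lattice width is monotone under inclusion, scales linearly, and is invariant under translation. Both lattice width and support are invariant under unimodular changes of coordinates. We use two elementary facts.

First, if a point $v$ in $T=abc$ has barycentric coordinate $\tau$ with respect to $a$, then $vbc$ has area $\tau\cdot\operatorname{area}(T)$. It also contains a translate of $\tau T$, with corners $v$, $v+\tau(b-a)$, and $v+\tau(c-a)$.

Second, choose coordinates so that $x$ attains the lattice width $\lambda$ of $T$. By an integer shear, make the side joining a leftmost to a rightmost corner have slope in $[-1/2,1/2]$. We call this *reduced position*. The longest vertical segment in $T$ has length $h=2\operatorname{area}(T)/\lambda$, and $y$ has width at most $\lambda/2+h$. Therefore $h\ge\lambda/2$, and

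$$\operatorname{area}(T)\ge\lambda(T)^2/4. \tag{1}$$

### 2.2 Wide triangles and large triangles

We need a theorem of Hurkens [12]: a planar convex body with no interior lattice point has lattice width at most $1+2/\sqrt3<3$.

**Lemma 4.** *Let $L\le\lambda(T)$, and let $L_1,L_2,L_3\ge0$ satisfy $L_1+L_2+L_3+3\le L$. Then some interior lattice point divides $T$ into triangles $T_1,T_2,T_3$ with $\lambda(T_i)\ge L_i$ and $\operatorname{area}(T_i)\ge(L_i/L)\operatorname{area}(T)$, where $T_i$ is opposite the $i$th corner.*

*Proof.* The points whose $i$th barycentric coordinate is at least $L_i/L$ for each $i$ form a translate of $\tau T$ with $\tau\ge3/L$. This triangle has lattice width at least $3$, so it has an interior lattice point. That point has the required properties by the first fact above. ∎

Taking each $L_i$ to be three times the size of a part, we obtain by induction:

**Corollary 5.** *If $\lambda(T)\ge3|G|$, then $T$ supports $G$.*

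**Lemma 6.** *For every $S\ge1$ there is a number $A(S)$ with the following property. If $|G|\le S$, then every lattice triangle $T$ with $\lambda(T)\ge|G|+1$ and $\operatorname{area}(T)\ge A(S)$ supports $G$.*

*Proof.* Let $W=3S$ and $A(S)=(3W^2)^S$. By Corollary 5 and a change of coordinates, we may assume that $x$ has width at most $W$ on $T$. We show by induction on $s=|G|$ that a lattice triangle supports $G$ if its $x$-width lies in $[s+1,W]$ and its area is at least $(3W^2)^s$. The case $s=0$ is trivial.

Name the corners so that $x(a)\le x(b)\le x(c)$. Let $s'$ and $s''$ be the sizes of the parts containing $ab$ and $bc$. The vertical line $x=x(a)+s'+1$ lies at least $s''+1$ units to the left of $c$. The length of a vertical cross-section is a concave function of $x$, so this line meets $T$ in a segment of length
$$z\ge2\operatorname{area}(T)/W^2\ge6.$$
Choose a lattice point $v$ in the middle third of this segment. The triangles $abv$, $bcv$, and $acv$ have $x$-widths at least $s'+1$, $s''+1$, and $s+1$.

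A nonvertical side of $T$ has horizontal extent at least $1$, and its line is at vertical distance at least $z/3$ from $v$. A vertical side has length at least $z$ and is at distance at least $1$ from $v$. So each of the three triangles has area at least $z/6\ge\operatorname{area}(T)/(3W^2)$, and the induction hypothesis applies. ∎

### 2.3 Nearly standard triangles

Call a triangle *standard* if it is a translate of a positive multiple of a lattice triangle of area $1/2$. These triangles are exceptions to the argument of the next subsection. We handle them by Schnyder's vertex-counting method [16], in the following form. Subscripts are taken modulo three.

**Lemma 7.** *Let $x_1,x_2$ be unimodular coordinates, and let $x_3=-x_1-x_2$. Let $l_1,l_2,l_3$ be integers with $l_1+l_2+l_3\le1-|G|$. If a triangle $P_1P_2P_3$ satisfies $x_{i+1}(P_i)<l_{i+1}$ and $x_{i+2}(P_i)\le l_{i+2}$ for each $i$, then it supports $G$.*

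*Proof.* We use induction, with trivial base case $|G|=0$. By increasing $l_1$, we may assume that $l_1+l_2+l_3=1-|G|$. Let $s_i$ be the size of the part opposite $P_i$. The integers $l_i+s_i$ sum to zero, so there is a lattice point $v$ with $x_i(v)=l_i+s_i$ for each $i$.

The vector $P_i-v$ lies in the sector $\{x_{i+1}<0,\ x_{i+2}\le0\}$. After a linear map that makes the three coordinates symmetric, these are half-open $60^\circ$ sectors that differ by rotations through $120^\circ$. The angles between consecutive vectors are therefore less than $180^\circ$, so $v$ is interior to the triangle.

The triangle $vP_2P_3$ satisfies the hypotheses for its part, with the integers $l_1$, $x_2(v)+1$, and $x_3(v)$. Indeed, these are at least $l_1,l_2,l_3$ respectively, and they sum to $1-s_1$. The other two parts are handled by cyclic symmetry. ∎

**Corollary 8.** *Let $\eta>0$, and let $T_0$ be a standard triangle of lattice width $1$. For every $T$ sufficiently close to $T_0$ and every $L>0$, each translate of $LT$ supports every plane 3-tree of size at most $(1-\eta)L-2$.*

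*Proof.* Let $x_1,x_2,x_3$ be the linear parts of the barycentric coordinates of $T_0$. For a triangle $P_1P_2P_3$, put $m_j=\max_{i\ne j}x_j(P_i)$. The quantity $-(m_1+m_2+m_3)$ is continuous, is invariant under translation, scales linearly, and equals $1$ for $T_0$. It is therefore at least $(1-\eta)L$ for a translate of $LT$. Apply Lemma 7 with $l_j=\lfloor m_j\rfloor+1$. ∎

### 2.4 Moving a corner

**Lemma 9.** *Let $T=abc$ be a triangle that is not standard. Then there is a lattice vector $u=\beta(b-a)+\gamma(c-a)$, with $\beta,\gamma>0$, such that $\varphi(u)=1$ for every functional $\varphi$ that has width $\lambda(T)$ and attains its minimum over $T$ at $a$.*

*Proof.* Translate and scale so that $a=0$ and $\lambda(T)=1$. Identify each functional $\varphi$ with the point $(\varphi(b),\varphi(c))$. Together with the origin, these points form a lattice $\Lambda$. The point $(p,q)$ has width $\max(|p|,|q|,|p-q|)$, which is at least $1$ for all nonzero points of $\Lambda$. The functionals in the statement form the set $F$ of nonzero points of $\Lambda$ in $[0,1]^2$. Each lies on the top or right side of this square.

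Suppose that two points of $F$ lie on the same one of these sides. Their difference has width at least $1$, so they are its endpoints, and $\Lambda\supseteq\mathbb Z^2$. As $[0,1)^2$ contains no nonzero point of $\Lambda$, we get $\Lambda=\mathbb Z^2$. Then $b$ and $c$ form a lattice basis and $T$ is standard, a contradiction. Hence $|F|\le2$.

If $F$ is empty, any lattice vector in the open cone spanned by $b$ and $c$ will do.

If $|F|=2$, then $F=\{(1,p),(q,1)\}$ with $0\le p,q<1$. The triangle formed by these points and the origin contains no other point of $\Lambda$, so they form a basis of $\Lambda$. The vector $u$ on which both functionals equal $1$ is thus a lattice vector. Its coefficients
$$\beta=\frac{1-p}{1-pq},\qquad\gamma=\frac{1-q}{1-pq}$$
are positive.

Finally, let $F=\{\varphi\}$. Because $\varphi$ has minimum width, it is primitive. The closed cone spanned by $b$ and $c$ meets the line $\varphi=1$ in a segment or ray. If the relative interior of this set contains a lattice point, we take it as $u$. Otherwise the set lies between two consecutive lattice points of the line, which form a lattice basis. The two functionals of the dual basis are nonnegative on $T$ and sum to $\varphi$. Both therefore belong to $F$, a contradiction. ∎

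Compactness turns this into a uniform statement.

**Lemma 10.** *For every $\eta>0$ there is $\delta\in(0,1]$ such that every triangle $T=abc$, of lattice width $\lambda$, has at least one of the following properties.*

1. *$T$ supports every plane 3-tree of size at most $(1-\eta)\lambda-2$.*
2. *There is a lattice vector $u$ such that, for all $0<t\le\delta\lambda$, the point $v=a+tu$ is interior to $T$ and*
$$\lambda(vbc)\ge\lambda-t,\qquad\operatorname{area}(vbc)\ge\Bigl(1-\frac{t}{\delta\lambda}\Bigr)\operatorname{area}(T).$$
*Moreover, each of $abv$ and $acv$ has lattice width at least $t$ and area at least $(\delta t/\lambda)\operatorname{area}(T)$.*

*Proof.* Put $T$ in reduced position, and let $h$ be the length of its longest vertical segment. We first reduce to the case $h<2\lambda$.

If $h\ge2\lambda$, apply the map $(x,y)\mapsto(x,y/q)$ with $q=\lfloor h/\lambda\rfloor$. The longest vertical segment of the image has length in $[\lambda,2\lambda)$. Every functional with nonzero $y$-coefficient therefore has width at least $\lambda$ on the image, so the image still has lattice width $\lambda$. The inverse map sends lattice points to lattice points, preserves area ratios, and does not decrease lattice widths. So either property for the image implies the same property for $T$.

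Now assume that $T$ is in reduced position with $h<2\lambda$. Then $(T-a)/\lambda$ belongs to the set $\mathcal K$ of triangles with first corner $0$, all corners in $[-3,3]^2$, area at least $1/4$, and lattice width $1$. A small perturbation of a nondegenerate triangle changes the widths of all functionals by factors uniformly close to $1$. Hence lattice width is continuous, and $\mathcal K$ is compact.

Property 2 is invariant under translation and scaling, and persists when $\delta$ decreases. It therefore suffices to find, for each $T_0\in\mathcal K$, a neighborhood in $\mathcal K$ and a $\delta$ that work for all translates of multiples of its triangles. If $T_0$ is standard, Corollary 8 gives property 1.

Otherwise, choose $u$ for $T_0$ by Lemma 9. Let $T=abc\in\mathcal K$ be close to $T_0$, and let $t$ be small. The coefficients of $u$ in the basis $b-a,\ c-a$ are bounded above and bounded away from zero. For small $\delta$, this makes $v$ interior and gives all the area bounds.

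To bound $\lambda(vbc)$, consider a functional $\varphi$. There are three possibilities.

- *Its width on $T_0$ exceeds $1$.* Only finitely many functionals have width at most $2$ on $T_0$. So on a small enough neighborhood of $T_0$, all functionals of this kind have width greater than $1$.
- *Its width on $T_0$ is $1$, and neither extreme is attained at the first corner.* Then its width on $vbc$ is $|\varphi(b-c)|$. This equals its width on $T$, which is at least $1$.
- *Its width on $T_0$ is $1$, and an extreme is attained at the first corner.* Then $|\varphi(u)|=1$. Moving $a$ to $v$ changes the width by at most $t$, leaving at least $1-t$.

For $abv$, any functional with $\varphi(u)\ne0$ has width at least $t$. The remaining functionals are integer multiples of one primitive functional $\varphi_0$. Since $u$ is not parallel to $b-a$, the value $|\varphi_0(b-a)|$ is bounded away from zero near $T_0$, and is at least $t$ when $\delta$ is small. The same argument applies to $acv$. ∎

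### 2.5 The lattice width bound

*Proof of Theorem 2.* Assume that $\varepsilon\le1$. Let $\eta=\varepsilon/4$, take $\delta$ from Lemma 10, and set
$$s_0=\lceil10/\varepsilon\rceil,\quad p=\lceil2/\delta\rceil,\quad S=2ps_0,\quad A=A(S),\quad Z=3^{p+1}A/\delta.$$
We prove the following claim by induction on $s=|G|$.

> Let $s\ge s_0$, $\kappa\ge\varepsilon$, and $L=(1+\kappa)s-3$. Every lattice triangle $T$ with $\lambda(T)\ge L$ and $\operatorname{area}(T)\ge Z\kappa^{-p}L$ supports $G$.

The theorem follows by taking $\kappa=\varepsilon$, since (1) implies the area condition for large $s$.

The choice of $s_0$ ensures that $L\ge s+1$ and $(1-\eta)L-2\ge s$. By Corollary 5 we may assume that $\lambda(T)<3s$. Then $\kappa<3$, so

$$\operatorname{area}(T)\ge3AL/\delta. \tag{2}$$

If $s\le S$, Lemma 6 applies. So let $s>S$, and let $s_1\ge s_2\ge s_3$ be the sizes of the parts.

Suppose first that $s_2\ge s_0$. Set $L_i=(1+\kappa)s_i-3$ whenever $s_i\ge s_0$, and set $L_3=s_3+1$ if $s_3<s_0$. At least two parts use the first formula, so $L_1+L_2+L_3+3\le L$. Divide $T$ by Lemma 4. Each part of size at least $s_0$ satisfies the hypotheses of the claim with the same $\kappa$. If $s_3<s_0$, then the third triangle has lattice width at least $s_3+1$ and, by (2), area at least $A$. Lemma 6 applies to it.

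Suppose instead that $s_2<s_0$. Name the corners so that the largest part is opposite $a$, and apply Lemma 10. If property 1 holds, we are done. Otherwise let $t=1+s_2+s_3$. Then
$$t\le2s_0\le s/p\le\delta\lambda(T),$$
so we may place the center at the lattice point $v=a+tu$.

The triangles for the two small parts have lattice width at least $t$, which exceeds both of their sizes. Their areas are at least $\delta\operatorname{area}(T)/(3s)\ge A$, by (2). They therefore support their parts by Lemma 6.

The large part has size $s_1=s-t\ge s_0$. Put $\kappa'=\kappa s/s_1\ge\varepsilon$. Then
$$(1+\kappa')s_1-3=L-t\le\lambda(vbc).$$
Because $pt/s\le1$, we have
$$(s_1/s)^p=(1-t/s)^p\le1-\frac{pt}{2s}\le1-\frac{t}{\delta\lambda(T)}.$$
It follows that
$$\operatorname{area}(vbc)\ge(s_1/s)^pZ\kappa^{-p}L=Z(\kappa')^{-p}L.$$
The claim thus applies to the large part with parameter $\kappa'$, completing the induction. ∎

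We will use Theorem 2 in a form that covers all sizes at once.

**Corollary 11.** *For every $\varepsilon>0$ there is an integer $K\ge4$ such that a lattice triangle supports a plane 3-tree $G$ whenever its lattice width is at least $\lfloor(1+\varepsilon)(|G|+1)\rfloor$ and its area is at least $K/2$.*

*Proof.* The stated width is at least $(1+\varepsilon)|G|$ and at least $|G|+1$. Use Theorem 2 for large sizes and Lemma 6 for the remaining, bounded, sizes. ∎

## 3 Drawings of small area

We now work from the inside out. We draw an inner portion of the graph using Corollary 11, and then enlarge its triangle by moving each corner in a fixed lattice direction. Each move creates two new triangles, which we fill using Corollary 11 again.

### 3.1 Triangles with three legs

For nonnegative *legs* $\ell=(\ell_a,\ell_b,\ell_c)$ and a nonnegative *offset* $\rho$, let $\Delta(\ell;\rho)$ have corners
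$$a=(\ell_a+\rho,\,0),\qquad b=(\rho,\,\ell_b+\rho),\qquad c=(-\ell_c,\,-\ell_c).$$
Increasing a leg moves its corner in the direction $e_a=(1,0)$, $e_b=(0,1)$, or $e_c=(-1,-1)$. We have $a-b=\ell_ae_a-(\ell_b+\rho)e_b$, and the same identity holds after cyclically permuting $a,b,c$.

The functionals $y$, $x$, and $x-y$ have widths
$$w_a=\ell_b+\ell_c+\rho,\qquad w_b=\ell_a+\ell_c+\rho,\qquad w_c=\ell_a+\ell_b+\rho,$$
which we call the *three widths*. Any two of these functionals are unimodular coordinates. A grid drawing inside $\Delta(\ell;\rho)$ therefore gives a grid drawing whose area is the product of any two of the three widths. A reflection, if necessary, restores the given orientation.

For distinct labels $u,v\in\{a,b,c\}$, define the *room* $r_{uv}$ by
$$r_{uv}=\begin{cases}\ell_v+\rho&\text{if }uv\in\{ab,bc,ca\},\\ \ell_v&\text{if }uv\in\{ba,cb,ac\}.\end{cases}$$
This is the difference between corners $u$ and $v$, in absolute value, under the primitive functional that vanishes on $e_u$.

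**Lemma 12.** *Suppose that all legs are positive. Then $\Delta(\ell;\rho)$ has lattice width $\min(w_a,w_b,w_c)$. If leg $u$ increases by $t>0$, then the old corner $u$ is interior to the new triangle. For $v\ne u$, the triangle formed by corner $v$ and the old and new corners $u$ has area $tr_{uv}/2$ and lattice width at least $\min(t,r_{uv})$.*

*Proof.* A functional that vanishes on one of $e_a,e_b,e_c$ is a multiple of $y$, $x$, or $x-y$. Any other functional $\varphi$ takes nonzero integer values on these vectors, and the values sum to zero. After a cyclic renaming, $\varphi(e_a)\ge1$ and $\varphi(e_b)\le-1$, so $\varphi(a-b)\ge w_c$. This proves the first statement.

The line through corner $u$ in direction $e_u$ strictly separates the other two corners, and $e_u$ points away from the side joining them. This proves the second statement.

For the third, the area is $tr_{uv}/2$ because $e_u$ is primitive. A functional has width at least $t$ on this triangle unless it vanishes on $e_u$, in which case it has width at least $r_{uv}$. ∎

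### 3.2 Plans along a heavy path

Let $G$ be a plane 3-tree of size $N\ge1$. We follow a heavy path [17] in its recursive decomposition, a device also used for stacked polytopes by Demaine and Schulz [6]. That is, define $G=G_k,G_{k-1},\dots,G_0$, where $G_{i-1}$ is a largest part of $G_i$ and $|G_0|=0$.

Label the outer vertices of $G$ by $a,b,c$ in any order. One outer vertex of $G_i$ is missing from $G_{i-1}$. The center of $G_i$ inherits its label, which we also call the *label of step $i$*. The *weight* of step $i$ is $t_i=|G_i|-|G_{i-1}|$.

The other two parts of $G_i$ are the *branches* of step $i$. If the step has label $u$, then the branch containing the outer vertex labeled $v\ne u$ has *type* $uv$. The two branch sizes sum to $t_i-1$, and each is at most $|G_{i-1}|$.

A *plan* consists of a starting index $j$, an offset $\rho\ge0$, and nonnegative leg vectors $\ell^j,\dots,\ell^k$, subject to three conditions.

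- **(P1)** The three widths of $\Delta(\ell^j;\rho)$ are at least $|G_j|$.
- **(P2)** For $i>j$, the vector $\ell^i$ is obtained from $\ell^{i-1}$ by increasing only the leg with the label of step $i$. The increase is at least one more than the size of each branch of that step.
- **(P3)** For $i>j$, a branch of type $uv$ at step $i$ has size at most the room $r_{uv}$ of $\Delta(\ell^{i-1};\rho)$.

The *final widths* of the plan are the three widths of $\Delta(\ell^k;\rho)$.

**Lemma 13.** *Let $0<\varepsilon\le1$, and take $K$ from Corollary 11. If $G$ has a plan, and $w,w'$ are two of its final widths, then $G$ has a planar straight-line grid drawing of area at most $((1+\varepsilon)w+2K)((1+\varepsilon)w'+2K)$.*

*Proof.* Replace each leg $z$ by $\lfloor(1+\varepsilon)z\rfloor+K$, and replace $\rho$ by $\lfloor(1+\varepsilon)\rho\rfloor$. All triangles become lattice triangles with positive legs. A width or room that had value $z$ is now at least $K$, and at least $(1+\varepsilon)z+K-2\ge(1+\varepsilon)(z+1)$. A leg increase that was at least $s+1$ is now at least $\lfloor(1+\varepsilon)(s+1)\rfloor$.

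By (P1), Lemma 12, and (1), the starting triangle satisfies Corollary 11 for $G_j$. By (P2), (P3), and Lemma 12, the two triangles added at each later step satisfy Corollary 11 for the branches of that step. By induction, the last triangle supports $G$. Each final width $w$ has grown to at most $(1+\varepsilon)w+2K$. ∎

From now on, let $\sigma$ be the largest size of a branch. The step containing such a branch shows that $N\ge2\sigma+1$. Our first plan makes every leg long enough for every branch.

**Lemma 14.** *Let $j$ be the largest index with $|G_j|\le2\sigma$. There is a plan with starting index $j$ and offset $0$ whose final legs sum to $N+\sigma$. In this plan, all legs are at least $\sigma$ after step $j+1$, and every subsequent step increases its leg by its weight.*

*Proof.* Let $u$ be the label of step $j+1$, and put $d=2\sigma-|G_j|$, so that $0\le d<t_{j+1}$. Start with leg $u$ equal to $\max(\sigma-d,0)$ and the other two legs equal to $\sigma$. All three widths are at least $2\sigma-d$, which gives (P1).

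At step $j+1$, increase leg $u$ to $\sigma+t_{j+1}-d$. This increase equals $t_{j+1}$ if $d\le\sigma$, and is at least $\sigma+1$ otherwise. At each subsequent step, increase the appropriate leg by the weight of the step. This gives (P2). Every room required by (P3) is at least $\sigma$.

The final legs sum to $3\sigma-d+(N-|G_j|)=N+\sigma$. ∎

*Proof of Theorem 3.* A branch at step $i$ and the graph $G_{i-1}$ lie in triangles with disjoint interiors, and $G_{i-1}$ is at least as large as the branch. So the largest branch size is at most the parameter $\sigma$ of the theorem. The final widths in Lemma 14 then sum to at most $2(N+\sigma)$, and the product of the two smallest is at most $\frac49(N+\sigma)^2$. Apply Lemma 13 with arbitrarily small $\varepsilon$. ∎

### 3.3 The main result

When $\sigma$ is large, the extra $\sigma$ in Lemma 14 is significant. However, a large branch also makes one leg long, and we can take advantage of the resulting imbalance among the widths. Define the *cost* of $\Delta(\ell;\rho)$ to be
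$$3w_a+w_b+w_c=2\ell_a+4\ell_b+4\ell_c+5\rho.$$

**Lemma 15.** *For some labeling of its outer vertices, $G$ has a plan whose final cost is at most $4N$.*

*Proof.* Let step $q$ have a branch of size $\sigma$, and choose the labeling so that this branch has type $ab$. Put $m=|G_{q-1}|$, so that $m\ge\sigma$.

If $m>2\sigma$, use the plan of Lemma 14. Step $q$ comes after step $j+1$, so the final leg $\ell_a$ is at least $2\sigma$. The final cost is $4(N+\sigma)-2\ell_a\le4N$.

Now suppose that $\sigma\le m\le2\sigma$. We start at index $q-1$, and consider only steps numbered $q$ or higher. Let $f$ be the largest size of a branch of type $ac$ at these steps, or $0$ if there is none. Put
$$g=\max(m-\sigma,f),$$
so that $0\le g\le\sigma$. Let $B_i$ and $C_i$ be the total weights of the steps among $q,\dots,i-1$ with labels $b$ and $c$, respectively. Let $\rho$ be the least nonnegative number such that

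$$\rho\ge s-g-C_i\quad\text{whenever step $i\ge q$ has a branch of type $bc$ and size $s$.} \tag{3}$$

Then $0\le\rho\le\sigma-g$. Start with legs
$$\ell_a=m-g-\rho,\qquad\ell_b=\sigma-\rho,\qquad\ell_c=g,$$
all of which are nonnegative. At each step increase the appropriate leg by the weight of the step, so that (P2) holds. The starting widths are
$$w_a=\sigma+g,\qquad w_b=m,\qquad w_c=m+(\sigma-g-\rho).$$
Each is at least $m$, so (P1) holds. We check (P3) for each type of branch.

- For type $ab$, the room is $\ell_b+\rho\ge\sigma$.
- For type $ac$, the room is $\ell_c\ge g\ge f$.
- Types $ba$ and $ca$ occur only after step $q$, when $\ell_a\ge\sigma$.
- For type $bc$ at step $i$, the room is $g+C_i+\rho$, which suffices by (3).
- For a branch of type $cb$ and size $z$ at step $h$, the room is $\sigma-\rho+B_h$. This suffices if $\rho=0$. Otherwise (3) is tight for a branch of some size $s$ at some step $i\ne h$. If $i<h$, then $B_h\ge s\ge\rho$, so the room is at least $\sigma$. If $i>h$, then $C_i\ge z$, so $\rho\le\sigma-z$ and the room is at least $z$.

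The starting cost is $2m+2g+4\sigma-\rho$. The remaining steps have total weight $N-m$. Those labeled $a$ have total weight at least $\sigma+f$, because the branches that define $\sigma$ and $f$ have different types. The final cost is therefore at most
$$(2m+2g+4\sigma)+4(N-m)-2(\sigma+f)=4N+2\bigl(g-(m-\sigma)-f\bigr)\le4N.$$
∎

*Proof of Theorem 1.* Kratochvíl and Vaner [13] proved that every plane graph of treewidth at most three with $n\ge3$ vertices can be extended to a plane 3-tree by adding edges to its given drawing. It therefore suffices to draw a plane 3-tree of size $N=n-3$.

Take the plan of Lemma 15. Its final widths are at most $4N$, and satisfy
$$w_a\cdot\min(w_b,w_c)\le\frac{w_a(4N-3w_a)}2\le\frac23N^2.$$
For each fixed $\varepsilon\in(0,1]$, Lemma 13 gives a drawing of area at most $\frac23(1+\varepsilon)^2N^2+O_\varepsilon(N)$. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

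## 4 Conclusions and open problems

For plane graphs of treewidth three, the leading constant in the worst-case area of a straight-line grid drawing lies between $4/9$ and $2/3$. It equals $4/9$ for plane 3-trees without two large disjoint pieces. Our $o(1)$ terms are not explicit, because Lemma 10 uses compactness. Nevertheless, drawings of plane 3-trees that meet the bounds of Theorems 1 and 3 can be found in polynomial time, by the exact algorithm of Mondal et al. [15].

Several questions remain. Is $4/9$ the right constant for all plane 3-trees? Our proof reserves lattice width $s$ for a branch of size $s$, although nested triangles need only about $2s/3$, so a treatment that uses the structure of large branches might do better. Does Theorem 2 hold for all plane triangulations, and can its error term be reduced to a constant? Finally, can the constant $8/9$ be improved for all plane graphs?
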